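\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathcal Q}
\def\C{\mathcal C}

\begin{document}

\title[Polynomial progressions with prescribed starting points]{The polynomial van der Waerden theorem with prescribed starting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_1,\ldots,Q_k\in\Z[y]$ vanish at $0$. We show that one can fix in advance a single starting point $f(d)$ for each $d\in\N$ so that every finite coloring of $\N$ has a monochromatic set
$$\{f(d)+Q_1(d),\ldots,f(d)+Q_k(d)\}.$$
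A finite form of this statement implies that $\{xP(y)+Q_1(y),\ldots,xP(y)+Q_k(y)\}$ is partition regular for every $P\in\Z[y]$ with positive leading coefficient and $P(0)\neq0$. For arithmetic progressions of length at least three, the condition $P(0)\neq 0$ is also necessary. We further obtain monochromatic sets $\{x,\,xy^m+Q_1(y-1),\ldots,xy^m+Q_k(y-1)\}$ with $y\ge2$, for every $m\in\N$.
\end{abstract}

\maketitle

\section{Introduction}

Van der Waerden's theorem and its polynomial extension find a monochromatic progression in any finite coloring of the integers. A great deal is known about the restrictions that can be placed on the step of the progression. The usual proofs give much less control of its starting point, because they use many translates of each progression. In this paper we show that one translate is enough, and we use this to establish new nonlinear partition regular patterns.

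\subsection{Main results}\
\medskip

A finite family $\{f_1,\ldots,f_k\}\subset\Z[x,y]$ is called {\em Ramsey} if for every finite coloring of $\N=\{1,2,\ldots\}$ there are $x,y\in\N$ such that the numbers $f_i(x,y)$ lie in $\N$ and have the same color. Deciding which polynomial families are Ramsey is a basic open problem; see Moreira \cite[Section 1]{M}. We study it for the families
$$\{xP(y)+Q_1(y),\ldots,xP(y)+Q_k(y)\}.$$
These are the polynomial progressions with step $y$ whose starting point is a multiple of $P(y)$. The case $P=1$, $Q_i(0)=0$ is the theorem of Bergelson and Leibman \cite{BL}. Our first result allows $P$ to have any degree.

\begin{thm}\label{main}
Let $P\in\Z[y]$ have positive leading coefficient, and let $m\ge0$ be its order of vanishing at $0$. If $Q_1,\ldots,Q_k\in\Z[y]$ are divisible by $y^{m+1}$, then the family
$$\{xP(y)+Q_1(y),\ldots,xP(y)+Q_k(y)\}$$
is Ramsey. In particular, this holds whenever $P(0)\neq0$ and $Q_i(0)=0$ for all $i$.
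\end{thm}

For instance, every finite coloring of $\N$ has arbitrarily long monochromatic progressions $a,a+d,a+2d,\ldots$ in which $d^2+1$ divides $a$. For progressions whose difference is a power of $y$, we obtain a complete answer.

\begin{thm}\label{sharp}
Let $k\ge3$, $n\ge1$, and let $P\in\Z[y]$ have positive leading coefficient. The family $\{xP(y)+jy^n:0\le j<k\}$ is Ramsey if and only if $y^n$ does not divide $P(y)$.
\end{thm}

When the coefficient of $x$ is a pure power, $x$ itself can be added to the pattern.

\begin{thm}\label{withx}
Let $m\in\N$, and let $Q_1,\ldots,Q_k\in\Z[y]$ vanish at $1$. For every finite coloring of $\N$ there are $x\in\N$ and $y\ge2$ such that
\begin{equation}\label{pattern}
\{x,\ xy^m+Q_1(y),\ \ldots,\ xy^m+Q_k(y)\}
\end{equation}
is monochromatic. Every syndetic subset of $\N$ also contains a set of this form.
\end{thm}

These theorems have no density version in general: the squarefree numbers contain no integer $x(y+1)^2$ with $x,y\in\N$.

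\subsection{Earlier work on nonlinear patterns}\
\medskip

Bergelson, Leibman and Lesigne \cite{BLL} determined the Ramsey families of the form $\{x+Q_i(y)\}$. Bergelson, Johnson and Moreira \cite{BJM} treated triangular polynomial systems in which each new variable enters with a constant coefficient. Moreira \cite{M} proved that $\{x,xy,x+Q_1(y),\ldots,x+Q_k(y)\}$ is Ramsey when $Q_i(0)=0$, and Richter \cite{R} found $\{x+Q(y),xy\}$, with $Q(1)=0$, in sets of positive upper logarithmic density. In these two results the polynomials are added to $x$, while in \eqref{pattern} they are added to the product. A proof of Hindman's conjecture on finite sums and products has recently been given in \cite{O}.

The closest precedent for a divisibility condition on the starting point concerns pairs. Heath-Brown \cite{HB} constructed arbitrarily large sets in which the difference of any two elements divides both of them. By the pigeonhole principle, $\{xy,xy+y\}$ is then Ramsey; see \cite{DLMS} for related linear pairs. That argument depends on the fact that any two numbers form a progression.

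Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} asked whether every syndetic set contains arbitrarily long geometric progressions; see also \cite{RT}. Patil \cite{P} found pairs $\{x,xy^2\}$ in sets with gaps at most two. The coefficient of $x$ in \eqref{pattern} takes only the values $1$ and $y^m$, so Theorem \ref{withx} does not answer the question about long progressions.

\subsection{Strategy of the proofs and further results}\
\medskip

By compactness, the polynomial van der Waerden theorem for $r$ colors involves only finitely many progressions. We would like to translate this finite system so that the starting point of each progression with step $d$ becomes divisible by $P(d)$. The Chinese remainder theorem can do this if the moduli are essentially coprime. But the same step occurs with many starting points, and the resulting congruences contradict one another. The main work is to remove this repetition, which we do in the following stronger result. We write $[r]=\{1,\ldots,r\}$, and $\Lambda[y]$ for the polynomials with coefficients in an abelian group $\Lambda$.

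\begin{thm}\label{stronger}
Let $\Lambda$ be an abelian group, $Q_1,\ldots,Q_k\in\Lambda[y]$ and $r\in\N$. Assume that every $r$-coloring of $\Lambda$ has a monochromatic set $\{t+Q_i(y):i\in[k]\}$ with $t\in\Lambda$ and $y\in\N$. Let $N\in\N$, and let $Z$ be a finite set of complex numbers. Then there are a finite set $\Delta$ of integers larger than $N$ and maps $t:\Delta\to\Lambda$, $\kappa:\Delta\to[r]$ such that
\begin{enumerate}
\item $d/d'\notin Z$ for all distinct $d,d'\in\Delta$;
\item for every $\chi:\Lambda\to[r]$ there is $d\in\Delta$ with
$$\chi\big(t(d)+Q_1(d)\big)=\cdots=\chi\big(t(d)+Q_k(d)\big)=\kappa(d).$$
\end{enumerate}
\end{thm}

So each step is used once, and even the color of its progression is specified beforehand. Systems of progressions with distinct steps also appear in the arithmetic Kakeya problem \cite{GR}, which asks how small their union can be. The sparse Ramsey theorems of Pr\"omel and Voigt \cite{PV} impose a different restriction, namely the absence of short cycles.

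To prove Theorem \ref{stronger}, we let the step depend on an auxiliary variable $c$ and shift $c$ by a different amount in each progression. This separates the steps, but it splits each point of the system into a cluster. The differences within a cluster have smaller degree in $c$, so we can use induction to make the clusters monochromatic one after another. Lowering the degree by a shift is the idea behind Bergelson's PET-induction \cite{B87}, and the cluster-by-cluster procedure follows the partite amalgamation of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. The proof of Theorem \ref{withx} ends with a pigeonhole argument along a chain of dilations, as in \cite{M}.

Integer polynomials are {\em jointly intersective} if they have a common root modulo every positive integer. Theorem \ref{stronger} also gives the following.

\begin{thm}\label{application}
There is a function $f:\N\to\N$ such that the following statements hold for all $Q_1,\ldots,Q_k\in\Z[y]$ whose differences $Q_i-Q_1$ are jointly intersective.
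\begin{enumerate}
\item In any finite coloring of $\N$, the set $\{f(d)+Q_i(d):i\in[k]\}$ is monochromatic for infinitely many $d$.
\item If $T$ is a minimal homeomorphism of a compact metric space $X$, then for every $x\in X$ and every non-empty open $U\subset X$ there are infinitely many $d$ with $T^{f(d)+Q_i(d)}x\in U$ for all $i\in[k]$.
\end{enumerate}
Moreover, let $q_1,q_2,\ldots\in\N$ be pairwise coprime and let $a_1,a_2,\ldots\in\Z$. For the same polynomials, every finite coloring of $\N$ has a monochromatic set $\{a+Q_i(d):i\in[k]\}$ with $a\equiv a_d\pmod{q_d}$.
\end{thm}

Colorings by residue classes show that joint intersectivity is necessary. Statement (2) is a multiple form of the moving recurrence of Boshernitzan and Glasner \cite{BG}, valid at every point along one specially constructed sequence.

\begin{rem}
We do not classify all Ramsey families of the form $\{xP(y)+Q_i(y)\}$. In particular, Theorem \ref{sharp} excludes $k=2$, and we do not know whether $\{xy^2,(x+1)y^2\}$ is Ramsey.
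\end{rem}

\subsection{Organization of the paper}
Section \ref{sec-pre} collects the known results that we use. Section \ref{sec-moves} sets up the induction, and Section \ref{sec-outline} illustrates it on three-term progressions. Theorem \ref{stronger} is proved in Section \ref{sec-stronger}, and the remaining theorems in Section \ref{sec-rest}.

\section{Preliminary}\label{sec-pre}

\subsection{Colorings and syndetic sets}\
\medskip

An {\em $r$-coloring} of a set is a map from it to $[r]$. When convenient, we extend a coloring of a subset arbitrarily to the ambient group. A set $S\subset\N$ is {\em syndetic} if there is $r\in\N$ such that $S$ meets $n+[r]$ for every $n\in\N$. In a minimal system, $\{n\in\N:T^nx\in U\}$ is syndetic for every point $x$ and every non-empty open set $U$.

We use the compactness principle in its usual form. If every $r$-coloring of a set makes some member of a family of finite subsets monochromatic, then a finite subfamily has the same property.

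\subsection{Polynomial van der Waerden theorems}

\begin{thm}[\cite{BL}]\label{pvdw}
Let $\Lambda$ be an abelian group, and let $Q_1,\ldots,Q_k\in\Lambda[y]$ vanish at $0$. Every finite coloring of $\Lambda$ has a monochromatic set $\{t+Q_i(y):i\in[k]\}$ with $t\in\Lambda$ and $y\in\N$.
\end{thm}

This is proved in \cite{BL} for $\Lambda=\Z^l$. The general case follows by pulling the coloring back under a homomorphism $\Z^l\to\Lambda$ whose image contains all coefficients of the $Q_i$.

The next result is needed only for Theorem \ref{application}.

\begin{thm}[\cite{BLL}]\label{bll}
Let $p_1,\ldots,p_k\in\Z[y]$ be jointly intersective, and let $E\subset\Z$ have positive upper Banach density. Then the set of $y\in\Z$ for which $E$ contains a translate of $\{0,p_1(y),\ldots,p_k(y)\}$ has bounded gaps in $\Z$.
\end{thm}

\subsection{Congruences}\
\medskip

We use the Chinese remainder theorem for arbitrary positive moduli. A finite system $n\equiv b_j\pmod{q_j}$ is solvable if $\gcd(q_i,q_j)$ divides $b_i-b_j$ whenever $i\ne j$. Its solutions then form a residue class, so they include arbitrarily large integers.

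\section{Moves and induction on the degree}\label{sec-moves}

\subsection{Moves}\
\medskip

Let $\Lambda$ be an abelian group and let $c,s$ be variables. For $D\ge-1$ put
$$A_D(\Lambda)=\{f\in s\Lambda[c,s]:\deg_cf\le D\},$$
so that $A_{-1}(\Lambda)=\{0\}$. For integers $g\ge0$ and $v\ge1$, define
$$(\sigma_{g,v}f)(c,s)=f(c+gs,vs).$$
This is an additive map of $\Lambda[c,s]$ which sends $A_D(\Lambda)$ into itself, and
\begin{equation}\label{compose}
\sigma_{g,v}\,\sigma_{g',v'}=\sigma_{g+vg',\,vv'}.
\end{equation}

\begin{de}
A {\em $D$-move} is a triple $\varphi=(u,g,v)$, where $u\in A_D(\Lambda)$ and $g\ge0$, $v\ge1$ are integers. It acts on $\Lambda[c,s]$ by $\varphi(f)=u+\sigma_{g,v}f$. We call $g$ the {\em tag} of $\varphi$.
\end{de}

The $D$-moves form a monoid under
$$(u,g,v)(u',g',v')=(u+\sigma_{g,v}u',\ g+vg',\ vv'),$$
and this product corresponds to composition of the actions.

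Suppose that $h\in\Lambda[c]$ has degree at most $D+1$ and does not involve $s$. Then
\begin{equation}\label{drop}
\sigma_{g,v}h-h=h(c+gs)-h(c)\in A_D(\Lambda).
\end{equation}
Hence every $D$-move sends the coset $h+A_D(\Lambda)$ into itself.

\subsection{Separated sets of moves}\
\medskip

For $B\in\N$ and $\varphi=(u,g,v)$, let $I_B(\varphi)$ be the real interval $[g,g+Bv)$.

\begin{de}
A finite set $\Phi$ of moves is {\em $B$-separated} if the intervals $I_B(\varphi)$, $\varphi\in\Phi$, are pairwise disjoint.
\end{de}

\begin{lem}\label{separated}
Let $\Psi$ be $B$-separated, with $I_B(\psi)\subset[0,B')$ for all $\psi\in\Psi$. If $\Phi$ is $B'$-separated, then $\Phi\Psi=\{\varphi\psi:\varphi\in\Phi,\ \psi\in\Psi\}$ is $B$-separated.
\end{lem}

\begin{proof}
For $\varphi=(u,g,v)$ we have $I_B(\varphi\psi)=g+vI_B(\psi)\subset I_{B'}(\varphi)$. Intervals coming from different $\varphi$ are therefore disjoint. So are intervals coming from the same $\varphi$ and different $\psi$.
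\end{proof}

\subsection{The inductive statement}\
\medskip

For $D\ge-1$ we consider the following assertion.

\medskip
\noindent{\bf S$(D)$.} {\em Let $\Lambda$ be any abelian group, let $F\subset A_D(\Lambda)$ be finite, and let $r,B\in\N$. There is a $B$-separated set $\Phi$ of $D$-moves such that, for every $r$-coloring of $\Lambda[c,s]$, some $\varphi(F)$ with $\varphi\in\Phi$ is monochromatic.}
\medskip

S$(-1)$ holds with $\Phi$ consisting of the identity move. It matters that $\Lambda$ is arbitrary: to prove S$(D)$ for $\Lambda$, we will apply S$(D-1)$ to the group $\Lambda[s]$, with a new variable $s'$ in the role of $s$.

\section{Outline of the proof for three-term progressions}\label{sec-outline}

This section is only an illustration and is not used later. Take $\Lambda=\Z$ and $F=\{0,sc,2sc\}$. The move $(u,g,v)$ sends $F$ to a progression with difference $vs(c+gs)$. Distinct tags thus give non-proportional differences, which become distinct integers when we set $s=1$ and take $c$ large.

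\subsection{Case 1: sets that do not involve $c$}
The image of such a set under $(u,g,v)$ does not depend on $g$. Theorem \ref{pvdw} and compactness provide finitely many pairs $(u,v)$ that suffice for all $r$-colorings. We may then attach tags to them as we please.

\subsection{Case 2: the set $\{0,sc,2sc\}$}
Choose $n$ so that every $r$-coloring of $[n]$ has a monochromatic three-term progression, and list the three-term progressions in $[n]$ as $H_1,\ldots,H_E$. Replace $H_e$ by $\{as(c+es'):a\in H_e\}$. Each progression now has its own tag, but the point $a$ has become the cluster
$$V_a=\{asc+e\,ass':e\in[E]\}.$$

Up to translation, $V_1$ does not involve $c$. By Case 1, there are finitely many moves in the variables $c,s'$, with tags of our choice, one of which makes $V_1$ monochromatic. Apply all of them to the whole system. The union of the images of $V_2$ is larger than $V_2$, but it is again a translate of a set that does not involve $c$. We can therefore treat it in the same way, and continue.

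After $n$ rounds, any coloring admits a copy of the system in which every cluster is monochromatic. This copy induces a coloring of $[n]$. A monochromatic $H_e$ for the induced coloring gives the progression we want.

\section{Proof of Theorem \ref{stronger}}\label{sec-stronger}

\subsection{Making several sets monochromatic}

\begin{lem}\label{several}
Assume {\rm S}$(D)$. For $j\in[n]$, let $h_j\in\Lambda[c]$ have degree at most $D+1$, and let $V_j\subset h_j+A_D(\Lambda)$ be finite. Then for all $r,B\in\N$ there is a $B$-separated set $\Psi$ of $D$-moves with the following property: for every $r$-coloring of $\Lambda[c,s]$ there is $\psi\in\Psi$ such that each $\psi(V_j)$ is monochromatic. The color may depend on $j$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ the identity move suffices. Suppose that $\Psi$ works for $V_1,\ldots,V_{n-1}$. Choose $B'\in\N$ with $I_B(\psi)\subset[0,B')$ for all $\psi\in\Psi$, and put
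$$V=\bigcup_{\psi\in\Psi}\psi(V_n).$$
By \eqref{drop}, $V-h_n$ is a finite subset of $A_D(\Lambda)$. Let $\Phi$ be the $B'$-separated set given by S$(D)$ for this subset and $r$ colors. For $\varphi=(u,g,v)\in\Phi$ set
$$\widetilde\varphi=(u+h_n-\sigma_{g,v}h_n,\ g,\ v).$$
This is a $D$-move by \eqref{drop}, and $\widetilde\varphi(f)=h_n+\varphi(f-h_n)$. The moves $\widetilde\varphi$ form a $B'$-separated set $\widetilde\Phi$. By Lemma \ref{separated}, $\widetilde\Phi\Psi$ is $B$-separated.

Let $\chi$ be an $r$-coloring. Applying the property of $\Phi$ to $f\mapsto\chi(h_n+f)$, we find $\varphi$ such that $\widetilde\varphi(V)$ is monochromatic. Applying the property of $\Psi$ to $\chi\circ\widetilde\varphi$, we find $\psi$ such that $\widetilde\varphi\psi(V_j)$ is monochromatic for each $j<n$. The same holds for $j=n$, because $\psi(V_n)\subset V$.
\end{proof}

\subsection{The induction}

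\begin{prop}\label{induction}
{\rm S}$(D)$ holds for every $D\ge-1$.
\end{prop}

\begin{proof}
Let $D\ge0$ and assume S$(D-1)$. Fix $\Lambda$, $F$, $r$ and $B$.

\medskip
\noindent{\bf Step 1: a system without tags.}
Each $f\in F$ has the form $\sum_{j\ge1}f_j(c)s^j$. Hence $\sigma_{0,v}f=\sum_{j\ge1}f_j(c)s^jv^j$ is a polynomial in $v$ with coefficients in $A_D(\Lambda)$ and no constant term. By Theorem \ref{pvdw} and compactness, there are $t_e\in A_D(\Lambda)$ and $v_e\in\N$, for $e\in[E]$, such that every $r$-coloring of $A_D(\Lambda)$ makes one of the sets
$$H_e=t_e+\sigma_{0,v_e}F$$
monochromatic. Put $H=\bigcup_eH_e$.

\medskip
\noindent{\bf Step 2: the clusters.}
Let $\Lambda'=\Lambda[s]$. We apply the definitions of Section \ref{sec-moves} to $\Lambda'$ with the variables $c,s'$. Each $h\in H$ belongs to $\Lambda'[c]$ and has degree at most $D$. By \eqref{drop},
$$V_h=\{h(c+es',s):e\in[E]\}\subset h+A_{D-1}(\Lambda').$$
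Lemma \ref{several}, with $D-1$ in place of $D$, gives an $(E+1)$-separated set $\Psi$ of $(D-1)$-moves for these sets and $r$ colors. For $\psi=(u,g,v)\in\Psi$,
\begin{equation}\label{image}
\psi\big(h(c+es',s)\big)=u+h\big(c+(g+ve)s',s\big).
\end{equation}
Since $g+ve\in I_{E+1}(\psi)$, the integers $g+ve$ are distinct for distinct pairs $(\psi,e)\in\Psi\times[E]$.

\medskip
\noindent{\bf Step 3: the new moves.}
Put $L=B\max_ev_e$, and let $\pi:\Lambda[c,s,s']\to\Lambda[c,s]$ be the substitution $s'=Ls$. For $\psi=(u,g,v)\in\Psi$ and $e\in[E]$, define
$$\gamma=L(g+ve),\qquad \varphi_{\psi,e}=\big(\pi(u)+\sigma_{\gamma,1}t_e,\ \gamma,\ v_e\big).$$
Here $\sigma$ refers to the variables $c,s$. The polynomial $u$ is divisible by $s'$ and has degree less than $D$ in $c$, so $\pi(u)\in A_D(\Lambda)$. Thus $\varphi_{\psi,e}$ is a $D$-move. The tags $\gamma$ are distinct multiples of $L$, and $Bv_e\le L$. These moves therefore form a $B$-separated set. By \eqref{compose} and \eqref{image},
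\begin{equation}\label{edge}
\varphi_{\psi,e}(F)=\pi(u)+\sigma_{\gamma,1}H_e
=\big\{\pi\psi\big(h(c+es',s)\big):h\in H_e\big\}.
\end{equation}

Let $\chi$ be an $r$-coloring of $\Lambda[c,s]$. Choose $\psi\in\Psi$ so that $\chi\circ\pi$ is constant on each $\psi(V_h)$, and call this constant $\chi'(h)$. By Step 1, $\chi'$ is constant on some $H_e$. Then $\varphi_{\psi,e}(F)$ is monochromatic by \eqref{edge}.
\end{proof}

\subsection{Completion of the proof}\
\medskip

By the hypothesis of Theorem \ref{stronger} and compactness, there is a finite set of pairs $(t,y)\in\Lambda\times\N$ such that every $r$-coloring makes one of the corresponding sets $\{t+Q_i(y):i\in[k]\}$ monochromatic. List all triples consisting of one of these pairs and a color as
$$(t_e,y_e,\kappa_e),\qquad e\in[E].$$
Choose an integer $L>\max_ey_e$, and let $D\ge0$ bound the degrees of the $Q_i$. Put
$$f_{e,i}(c,s)=t_e+Q_i\big(y_e+s(c+Les)\big).$$
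For each $h$ in $H=\{t_e+Q_i(y_e):e\in[E],\ i\in[k]\}$, let
$$V_h=\{f_{e,i}:t_e+Q_i(y_e)=h\}\subset h+A_D(\Lambda).$$
Proposition \ref{induction} and Lemma \ref{several} give an $L(E+1)$-separated set $\Psi$ of $D$-moves for these sets and $r$ colors. For $\psi=(u,g,v)\in\Psi$ we have
\begin{equation}\label{value}
\psi(f_{e,i})(c,1)=u(c,1)+t_e+Q_i\big(d_{\psi,e}(c)\big),
\end{equation}
where
$$d_{\psi,e}(c)=y_e+v(c+g+vLe)=v(c+\rho_{\psi,e}),\qquad \rho_{\psi,e}=g+vLe+\frac{y_e}{v}.$$
Since $0<y_e/v<vL$,
$$\rho_{\psi,e}\in\big[g+vLe,\ g+vL(e+1)\big)\subset I_{L(E+1)}(\psi).$$
The numbers $\rho_{\psi,e}$ are therefore pairwise distinct, and no two of the linear polynomials $d_{\psi,e}$ are proportional. For all large $c_0\in\N$, the integers $d_{\psi,e}(c_0)$ exceed $N$, and no ratio of two of them with different indices lies in $Z\cup\{1\}$.

Fix such a $c_0$, and let $\Delta$ be the set of these integers. Each $d\in\Delta$ comes from exactly one pair $(\psi,e)$, so we may define
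$$t(d)=u(c_0,1)+t_e,\qquad \kappa(d)=\kappa_e.$$
Property (1) holds by the choice of $c_0$.

To check (2), let $\chi:\Lambda\to[r]$, and give $f\in\Lambda[c,s]$ the color $\chi(f(c_0,1))$. Choose $\psi\in\Psi$ such that each $\psi(V_h)$ is monochromatic, of color $\chi'(h)$ say. One of our pairs $(t,y)$ gives a set that is monochromatic for $\chi'$. That pair was listed with every color, so there is $e$ with
$$\chi'\big(t_e+Q_i(y_e)\big)=\kappa_e\qquad\text{for all }i\in[k].$$
By \eqref{value}, $d=d_{\psi,e}(c_0)$ satisfies (2). \qed

\section{Proof of Theorems \ref{main}, \ref{sharp}, \ref{withx} and \ref{application}}\label{sec-rest}

\subsection{A uniform version}\
\medskip

To deal with small primes, we need to multiply all steps by a highly divisible number $w$ after $\Delta$ has been chosen.

\begin{lem}\label{uniform}
Let $\ell,r\in\N$, let $\Q\subset y^\ell\Z[y]$ be finite, and let $Z$ be a finite set of complex numbers. There is a finite set $\Delta\subset\N$, with $d/d'\notin Z$ for distinct $d,d'\in\Delta$, which has the following property. For every $w\in\N$ there are integers $\tau_d\in w^\ell\Z$, $d\in\Delta$, such that for every $r$-coloring of $\Z$ and every $n\in\Z$, one of the sets
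$$\{n+\tau_d+Q(wd):Q\in\Q\},\qquad d\in\Delta,$$
is monochromatic.
\end{lem}

\begin{proof}
Let $\Lambda=\Z[W]$, where $W$ is a variable. The polynomials $W^{-\ell}Q(Wy)$, $Q\in\Q$, lie in $\Lambda[y]$ and vanish at $y=0$. By Theorem \ref{pvdw}, Theorem \ref{stronger} applies to them. It gives a set $\Delta$ and polynomials $t_d\in\Z[W]$, $d\in\Delta$. Put $\tau_d=w^\ell t_d(w)$. Given a coloring $\chi$ of $\Z$ and $n\in\Z$, apply Theorem \ref{stronger}(2) to the coloring $p\mapsto\chi(n+w^\ell p(w))$ of $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\
\medskip

Write $P(y)=y^mP_0(y)$ with $P_0(0)\neq0$. Let $Z$ be the set of ratios $\xi/\xi'$ of complex roots of $P_0$. Given an $r$-coloring of $\N$, apply Lemma \ref{uniform} to $Q_1,\ldots,Q_k$ with $\ell=m+1$.

For distinct $d,d'\in\Delta$, the polynomials $d^mP_0(dW)$ and $(d')^mP_0(d'W)$ have no common complex root, since $d/d'\notin Z$. The ideal they generate in $\Z[W]$ therefore contains a positive integer $R_{d,d'}$. Choose $w$ divisible by all the $R_{d,d'}$, and so large that $P(wd)>0$ for all $d\in\Delta$. Then $\gcd(P(wd),P(wd'))$ divides $w^mR_{d,d'}$, and hence divides $w^{m+1}$. As all the $\tau_d$ are multiples of $w^{m+1}$, the system
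$$n\equiv-\tau_d\pmod{P(wd)},\qquad d\in\Delta,$$
is solvable.

Take a solution $n$ so large that all the numbers $n+\tau_d$ and $n+\tau_d+Q_i(wd)$ are positive. Let $d$ be given by Lemma \ref{uniform}, and put
$$y=wd,\qquad x=\frac{n+\tau_d}{P(wd)}.$$
Then $x,y\in\N$, and the numbers $xP(y)+Q_i(y)$ have the same color. \qed

\subsection{Proof of Theorem \ref{sharp}}\
\medskip

If $y^n$ does not divide $P$, then $n\ge m+1$, and Theorem \ref{main} applies.

Suppose that $y^n$ divides $P$. For $a=3^jb\in\N$ with $3\nmid b$, let $\chi(a)$ be the class of $b$ in $(\Z/3\Z)^\times$. This coloring is completely multiplicative. The first three terms of the progression are $y^nz$, $y^n(z+1)$ and $y^n(z+2)$, where $z=xP(y)/y^n$ is an integer. If they lie in $\N$ and have the same color, then $\chi(z)=\chi(z+1)=\chi(z+2)$. This is impossible, because one of $z,z+1,z+2$ is congruent to $1$ and another to $2$ modulo $3$. \qed

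\subsection{Proof of Theorem \ref{withx}}\
\medskip

Fix $m\in\N$ and a finite set $\Q\subset\Z[y]$ of polynomials vanishing at $1$, with $0\in\Q$. Empty products below are equal to $1$.

\begin{prop}\label{chain}
For all $j\ge0$ and $r\in\N$, there are a residue class $a+M\Z$ and a finite set $\C$ of integer tuples $(t,y_1,\ldots,y_j)$, with every $y_l\ge2$, such that the following hold for each $n\in a+M\Z$.
\begin{enumerate}
\item For every tuple in $\C$, the numbers
$$x_l=\frac{n+t}{(y_1\cdots y_l)^m},\qquad 0\le l\le j,$$
are integers.
\item For every $\chi:\Z\to[r]$ there is a tuple in $\C$ such that
$$\chi\big(x_l+Q(y_{l+1}\cdots y_{l'})\big)=\chi(x_l)$$
for all $Q\in\Q$ and $0\le l\le l'\le j$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $j$, for all $r$ at once. For $j=0$, take $\C=\{(0)\}$ and $M=1$.

Suppose that $\C'$ and $a'+M'\Z$ work for $j$ and $r^2$ colors. Write the tuples of $\C'$ as $(t',y_2,\ldots,y_{j+1})$. Let $\Theta$ be the finite set of triples $\theta=(t',Y,Q)$, where $Q\in\Q$ and $Y=y_2\cdots y_{l'}$ for some tuple $(t',y_2,\ldots,y_{j+1})\in\C'$ and some $1\le l'\le j+1$. Define
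\begin{align*}
b_\theta&=t'+Q(Y),\\
R_\theta(y)&=t'\big((1+y)^m-1\big)+Q\big((1+y)Y\big)-Q(Y).
\end{align*}
Each $R_\theta$ vanishes at $0$. Apply Lemma \ref{uniform} to $\{0\}\cup\{R_\theta:\theta\in\Theta\}$, with $\ell=1$, $Z=\emptyset$ and $r^{|\Theta|}$ colors. Choose $w$ divisible by $M'$ and by all differences of distinct elements of $\Delta$. Put $z_d=1+wd$.

A common divisor of $z_d$ and $z_{d'}$, where $d\neq d'$, is coprime to $w$ and divides $w(d-d')$, which divides $w^2$. So the $z_d$ are pairwise coprime. Also $z_d\equiv1$ and $\tau_d\equiv0\pmod{M'}$. Let $a+M\Z$ be the set of solutions of
$$n\equiv a'\pmod{M'},\qquad n\equiv-\tau_d\pmod{z_d^m}\quad(d\in\Delta),$$
and let
$$\C=\big\{(\tau_d+z_d^mt',\ z_d,\ y_2,\ldots,y_{j+1}):d\in\Delta,\ (t',y_2,\ldots,y_{j+1})\in\C'\big\}.$$
For $n\in a+M\Z$ and $d\in\Delta$, the number $(n+\tau_d)/z_d^m$ is an integer in $a'+M'\Z$. Thus (1) follows from the same property of $\C'$.

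To prove (2), fix $n$ and $\chi$. Apply the conclusion of Lemma \ref{uniform} to the coloring $z\mapsto(\chi(z+b_\theta))_{\theta\in\Theta}$. We obtain $d\in\Delta$ such that $n_0=n+\tau_d$ satisfies
\begin{equation}\label{insensitive}
\chi\big(n_0+b_\theta+R_\theta(wd)\big)=\chi(n_0+b_\theta)\qquad\text{for all }\theta\in\Theta.
\end{equation}
Put $n_1=n_0/z_d^m$. Let $(t',y_2,\ldots,y_{j+1})\in\C'$ be given by the induction hypothesis for $n_1$ and the $r^2$-coloring
$$\widetilde\chi(z)=\big(\chi(z),\ \chi(z+n_0-n_1)\big).$$
For the corresponding tuple of $\C$, we have $y_1=z_d$, $x_0=n_0+z_d^mt'$ and $x_1=n_1+t'$. The first coordinate of $\widetilde\chi$ gives (2) for $l\ge1$. The case $l=l'=0$ is trivial.

Finally, let $l=0$ and $l'\ge1$. With $Y=y_2\cdots y_{l'}$ and $\theta=(t',Y,Q)$,
$$x_0+Q(y_1Y)=n_0+b_\theta+R_\theta(wd).$$
By \eqref{insensitive} and the second coordinate of $\widetilde\chi$, this number has color
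$$\chi(n_0+b_\theta)=\chi\big(x_1+Q(Y)+n_0-n_1\big)=\chi(x_1+n_0-n_1).$$
The last expression does not depend on $Q$. Taking $Q=0$ shows that it equals $\chi(x_0)$, which proves (2).
\end{proof}

Now let $\chi$ be an $r$-coloring of $\N$. Apply Proposition \ref{chain} with $\Q=\{0,Q_1,\ldots,Q_k\}$ and $j=r$. Since $\C$ is finite, we can choose $n\in a+M\Z$ so large that all the numbers in (2) are positive for every tuple. For the tuple given by (2), there are $l<l'$ with $\chi(x_l)=\chi(x_{l'})$. Put $x=x_{l'}$ and $y=y_{l+1}\cdots y_{l'}\ge2$. Then $xy^m=x_l$, so \eqref{pattern} is monochromatic.

Let $S$ be syndetic, and choose $\chi:\N\to[r]$ with $n+\chi(n)\in S$ for all $n$. Apply what we have just proved to the polynomials $Q_i(y)+b(y^m-1)$, where $i\in[k]$ and $b\in[r]$. If the resulting set has color $b$, then $x+b\in S$ and
$$(x+b)y^m+Q_i(y)=\big(xy^m+Q_i(y)+b(y^m-1)\big)+b\in S$$
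for all $i\in[k]$. \qed

\subsection{Proof of Theorem \ref{application}}\
\medskip

Suppose that the $Q_i-Q_1$ are jointly intersective. In any finite coloring of $\Z$, some color class has positive upper Banach density. By Theorem \ref{bll}, the hypothesis of Theorem \ref{stronger} then holds with $\Lambda=\Z$ for every $r$.

There are countably many triples consisting of such a family, a number $r\in\N$ and a number $\varepsilon\in\{0,1\}$. List them so that each occurs infinitely often. For each term of the list, apply Theorem \ref{stronger} with $N$ larger than all the steps used earlier. On the resulting set $\Delta$, define
$$f(d)=n+t(d)+\varepsilon\kappa(d),$$
where $n$ is so large that all the numbers $n+t(d)$ and $n+t(d)+Q_i(d)$ are positive. Put $f(d)=1$ at all remaining $d$.

Given an $r$-coloring $\chi$ of $\N$, apply Theorem \ref{stronger}(2) to $z\mapsto\chi(n+z)$. Each term of the list with the given family, this $r$ and $\varepsilon=0$ yields a different $d$ as required in (1).

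For (2), the set $S=\{z\in\N:T^zx\in U\}$ is syndetic. Choose $\chi:\N\to[r]$ with $z+\chi(z)\in S$ for all $z$. Each corresponding term with $\varepsilon=1$ yields a $d$ such that $\chi(n+t(d)+Q_i(d))=\kappa(d)$ for all $i$. This means that $f(d)+Q_i(d)\in S$ for all $i$.

For the last assertion, let $\chi$ be an $r$-coloring of $\N$, and take $\Delta$ and $t$ from Theorem \ref{stronger}. Choose a large $n$ with $n\equiv a_d-t(d)\pmod{q_d}$ for all $d\in\Delta$. Theorem \ref{stronger}(2), applied to $z\mapsto\chi(n+z)$, gives $d\in\Delta$ for which $a=n+t(d)$ has the required properties. \qed

\end{document}
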